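\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathrsfs,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathscr S}
\def\Sx{\cS_\xi}
\def\Se{\cS_\ve}
\def\MN{(M,\cN)}
\def\SM{(\Sigma,\cP)}
\def\ve{\varepsilon}
\def\hPhi{\hat\Phi}

\begin{document}

\title[Transparency and the Chebyshev-Frobenius homomorphism]{Transparency and the Chebyshev-Frobenius homomorphism for marked 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Classification:} Primary 57K31.}

\begin{abstract}
We give a short proof that the Chebyshev-Frobenius homomorphism exists for every marked 3-manifold and every root of unity, a theorem due to Bonahon and Wong in the unmarked case and to L\^e and Paprocki in general. Passing one auxiliary strand through a combination of threaded tangles determines, modulo $2N$, its intersection number with an arc. Applied to the diagonals and a side of a square drawn around a crossing, this congruence yields the skein relation. The only result we quote is the standard basis theorem for skein modules of surfaces.
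\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein modules of marked 3-manifolds}
This paper concerns the Kauffman bracket skein module of Przytycki \cite{Pr} and Turaev \cite{Tu}, in the marked version due to Muller \cite{Mu} for surfaces and to L\^e \cite{Le2} for 3-manifolds.

Let $M$ be an oriented 3-manifold and $\cN$ a union of disjoint oriented open intervals in $\partial M$. The pair $\MN$ is a {\em marked 3-manifold}. An {\em $\cN$-tangle}, or simply a tangle, is a finite disjoint union of unoriented framed knots and arcs in $M$ which meets $\cN$ exactly at the ends of its arcs. At these ends the framing must point in the positive direction of $\cN$. For $\xi\in\BC\setminus\{0\}$, the {\em skein module} $\Sx\MN$ is spanned over $\BC$ by the isotopy classes of tangles, subject to three relations.
\begin{itemize}
\item {\em Skein relation.} $L=\xi L_++\xi^{-1}L_-$, where $L_+$ and $L_-$ are the positive and negative resolutions of a crossing of $L$, as in Figure \ref{fig:square}.
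\item {\em Trivial knot relation.} A trivially framed unknot, in a ball missing the other components, may be replaced by the factor $-\xi^2-\xi^{-2}$.
\item {\em Trivial arc relation.} $L=0$ if an arc of $L$ and a segment of $\cN$ together bound an embedded disk missing the other components.
\end{itemize}

\subsection{The Chebyshev-Frobenius homomorphism}
The Chebyshev polynomial $T_N\in\BZ[z]$ is characterized by
\begin{equation}\label{eq.cheb}
T_N(u+u^{-1})=u^N+u^{-N}.
\end{equation}
For $N\ge1$ it is monic of degree $N$, and all its exponents have the parity of $N$.

Write $L^{(k)}$ for the result of replacing each component of a tangle $L$ by $k$ parallel copies, pushed off along the framing. To {\em thread} a component $\gamma$ by a polynomial $\sum\lambda_kz^k$ is to replace it by $\sum\lambda_k\gamma^{(k)}$. Given $N$, let
$$\hPhi(L)\in\Sx\MN$$
be obtained from $L$ by threading every arc by $z^N$ and every knot by $T_N(z)$, and expanding multilinearly. We prove the following theorem.

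\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{thm.main}
Let $\MN$ be a marked 3-manifold and $\xi$ a root of unity. Let $N$ be the order of $\xi^4$, and put $\ve=\xi^{N^2}$. There is exactly one linear map
$$\Phi_\xi:\Se\MN\to\Sx\MN$$
with $\Phi_\xi(L)=\hPhi(L)$ for all $\cN$-tangles $L$.
\end{theorem}

For $\cN=\emptyset$, the map was discovered by Bonahon and Wong \cite{BW}, whose proof uses the quantum trace. L\^e \cite{Le1} gave a skein theoretic proof, through a calculation in the twice-punctured disk. A short proof of this case was found by Higgins and Tambe \cite{HT}. It rests on Steinberg identities for the Jones-Wenzl projectors on $N-1$ and $2N-1$ strands at a root of unity, a crossing formula for cables ending in projectors, and a lemma on zero divisors. For general $\cN$, L\^e and Paprocki \cite{LP} use embeddings into quantum tori, invariance under flips, and a surgery theory for marked surfaces. Extensions to stated skein modules are given in \cite{BL,KLW}.

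The proof below uses no projectors, quantum tori, quantum groups or quantum binomial coefficients. It verifies the skein relation by a single argument, whether the strands at the crossing belong to knots or to arcs, and whether to one component or to two.

\subsection{Degree of threaded elements}
Let $c$ be a properly embedded arc in a marked surface. The {\em degree} $\deg_cx$ of a non-zero skein $x$ is the largest geometric intersection number of $c$ with a basis diagram occurring in $x$; see Section \ref{sec.surfaces}. Our tool is the following congruence, in which $N$ is again the order of $\xi^4$.

\begin{theorem}[See Section \ref{sec.degree}]\label{thm.degree}
Let $m$ be an integer, and let $L_1,\dots,L_r$ be tangle diagrams on a marked surface, each meeting $c$ in a number of points congruent to $m$ modulo $2$. If $x$ is a non-zero linear combination of $\hPhi(L_1),\dots,\hPhi(L_r)$, then
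$$\deg_cx\equiv mN\pmod{2N}.$$
\end{theorem}

Thus, once the top term of such a combination cancels, the degree must drop by at least $2N$. For the skein relation, this reduces the problem to comparing top terms.

The proof of Theorem \ref{thm.degree} starts from the known {\em transparency} of threaded tangles \cite{BW,Le1,LP}, which we reprove in Lemma \ref{lem.transparent}. The idea of combining transparency with a filtration to constrain a threaded element comes from L\^e's proof \cite{Le1}. Congruences for the leading terms of central elements are also the means by which Frohman, Kania-Bartoszynska and L\^e \cite{FKL} determine the center of the skein algebra. Our contribution is to observe that a congruence of this kind has a direct proof by one open auxiliary strand, and that it leaves no further coefficients to compute.

\subsection{Structure of the paper}
The remaining sections are as follows.
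\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Skein modules of marked surfaces.} We recall the basis theorem and define the degree.
\item \textbf{Transparency and degree.} We prove Theorem \ref{thm.degree}.
\item \textbf{Chebyshev-Frobenius homomorphism.} We deduce Theorem \ref{thm.main}.
\end{enumerate}

\section{Skein modules of marked surfaces}\label{sec.surfaces}

In this section $\xi$ is any non-zero complex number.

\subsection{Functoriality}
The defining relations are local. Hence an identity which holds in a marked submanifold of $\MN$ also holds in $\MN$, and it remains true after we take the union with a fixed skein lying outside the submanifold.

\subsection{Diagrams and the basis theorem}
A {\em marked surface} $\SM$ is a compact oriented surface with a finite set $\cP\subset\partial\Sigma$. Its skein module $\Sx\SM$ is that of the {\em thickening} $(\Sigma\times(-1,1),\cP\times(-1,1))$.

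We draw tangles as diagrams on $\Sigma$ with vertical framing. The strands arriving at a marked point are understood to have heights decreasing in clockwise order. This can always be arranged by an isotopy near the marked points, which may create crossings there.

A diagram is {\em simple} if it has no crossings and no component bounding a disk. The empty diagram is simple. Any diagram can be expanded into simple ones: resolve its crossings, remove the trivial knots, and discard each term having an arc that bounds a disk. Such a term is zero, by the trivial arc relation applied to an innermost arc.

\begin{theorem}[{\cite[Lemma 4.1]{Mu}; see \cite{Le2} for the 3-dimensional formulation}]\label{thm.basis}
The isotopy classes of simple diagrams form a basis of $\Sx\SM$.
\end{theorem}

The {\em support} of a skein is the set of basis elements occurring in it with non-zero coefficient.

\subsection{Degree}
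Fix a properly embedded arc $c\subset\Sigma$ whose ends are not marked. Diagrams are always taken transverse to $c$, with crossings off $c$. For a simple diagram $D$, let $\deg_cD$ be the least number of points in which a simple diagram isotopic to $D$ meets $c$. For $0\ne x\in\Sx\SM$, let $\deg_cx$ be the maximum of $\deg_cD$ over the support of $x$. Let $F_k(c)$ be the span of the simple diagrams of degree at most $k$.

Suppose a diagram passes through a thin strip $c\times[-1,1]$ as a braid, running from $c\times\{-1\}$ to $c\times\{1\}$. Each crossing of the braid has one resolution that is again a braid. Give the crossing the sign $+1$ if this resolution is the positive one, and $-1$ otherwise.

\begin{lemma}\label{lem.degree}
Let $L$ be a diagram meeting $c$ in $n$ points.

(a) Every $D$ in the support of $L$ has $\deg_cD\le n$ and $\deg_cD\equiv n\pmod 2$.

(b) Suppose $L$ passes through the strip as a braid whose signs add up to $w$. Let $L_0$ be obtained by replacing this braid with the trivial one. Then
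$$L\equiv\xi^wL_0\pmod{F_{n-2}(c)}.$$
\end{lemma}

\begin{proof}
(a) Resolving crossings does not change the intersection with $c$. A trivial knot meets $c$ an even number of times, and isotopy preserves the parity of the intersection.

(b) Resolve the crossings of the braid one at a time. At a crossing of sign $\pm1$, the resolution which is a braid has coefficient $\xi^{\pm1}$. The other resolution meets some parallel $c\times\{t\}$ in only $n-2$ points, so it lies in $F_{n-2}(c)$ by (a).
\end{proof}

\section{Transparency and degree}\label{sec.degree}

From now on $\xi$ is a root of unity and $N$ is the order of $\xi^4$. In particular $\xi^{2N}=\xi^{-2N}=\pm1$.

\subsection{Transparency}
The next lemma and its proof are known; see \cite{Le1} for knots and \cite[Section 9]{LP} for arcs. We include the argument for completeness.

\begin{lemma}\label{lem.transparent}
Let $s$ and $s'$ be tangles disjoint from a tangle $L$. If $L\cup s'$ is obtained from $L\cup s$ by switching one crossing between $L$ and $s$, then
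$$\hPhi(L)\cup s=\xi^{2N}\,\hPhi(L)\cup s'.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the component of $L$ at the crossing. We work in the thickening of a narrow ribbon with core $\gamma$. There $s$ and $s'$ appear as one segment across the ribbon, say beneath $\gamma$ for $s$ and above $\gamma$ for $s'$. It is enough to find $u$ and $v$ with
\begin{equation}\label{eq.uv}
\hPhi(\gamma)\cup s=\xi^Nu+\xi^{-N}v,\qquad \hPhi(\gamma)\cup s'=\xi^{-N}u+\xi^Nv,
\end{equation}
since $\xi^{2N}=\xi^{-2N}$.

Suppose $\gamma$ is a knot, so that the ribbon is an annulus. For $j\in\BZ$, let $s_j$ be the crossingless spiral which has the same ends as the segment and winds $j$ times around the annulus. Let $\tau$ be the shift $s_j\mapsto s_{j+1}$ on formal combinations of these spirals. Each $s_j$ crosses $\gamma$ once. For the appropriate sense of winding, the skein relation says that placing a copy of $\gamma$ on top acts as $\xi\tau+\xi^{-1}\tau^{-1}$, and placing one underneath acts as $\xi^{-1}\tau+\xi\tau^{-1}$. Now \eqref{eq.cheb} gives \eqref{eq.uv} with $u=s_N$ and $v=s_{-N}$.

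Suppose $\gamma$ is an arc. Draw its $N$ copies side by side near the segment, and resolve the $N$ crossings. If two adjacent crossings are resolved differently, then two adjacent copies of $\gamma$ are joined into an arc which returns to $\cN$. This arc is trivial, as it bounds the strip between the two copies. Hence only the two constant resolutions survive. Their coefficients are $\xi^N$ and $\xi^{-N}$, and these are interchanged when $s$ is replaced by $s'$. This gives \eqref{eq.uv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.degree}}
Put $k=\deg_cx$. In each term of $\hPhi(L_i)$, every component of $L_i$ is replaced by a number of copies congruent to $N$ modulo $2$. By Lemma \ref{lem.degree}(a) we have $k=mN+2j$ for some $j\in\BZ$. We will show that
\begin{equation}\label{eq.goal}
\xi^{2k}=\xi^{2mN}.
\end{equation}
This says that $\xi^{4j}=1$, so $N$ divides $j$, which is the theorem.

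Add two marked points $p_+$ and $p_-$ near one end of $c$, one on each side. Join them by two vertically framed arcs, as in Figure \ref{fig:arcs}. The arc $e$ stays close to the boundary. The arc $e'$ leaves $p_+$, runs alongside $c$ above everything, crosses $c$ near its far end, and returns to $p_-$ beneath everything. Both arcs lie outside a slightly shrunken copy of the thickened surface. Hence $y\mapsto y\cup e$ and $y\mapsto y\cup e'$ are well-defined linear maps from $\Sx\SM$ to $\Sx(\Sigma,\cP\cup\{p_+,p_-\})$.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
\fill[gray!15] (-1.6,0) rectangle (1.6,2.6);
\draw (-1.6,0)--(1.6,0) (-1.6,2.6)--(1.6,2.6);
\draw[dashed] (0,0)--(0,2.6) node[above]{$c$};
\foreach \y in {.9,1.3,1.7} \draw[thick] (-1.6,\y)--(1.6,\y);
\draw[very thick] (-.5,0) arc(180:0:.5);
\fill (-.5,0) circle(2pt) node[below]{$p_-$};
\fill (.5,0) circle(2pt) node[below]{$p_+$};
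\node at (.78,.4) {$e$};
\end{scope}
\begin{scope}[xshift=5cm]
\fill[gray!15] (-1.6,0) rectangle (1.6,2.6);
\draw (-1.6,0)--(1.6,0) (-1.6,2.6)--(1.6,2.6);
\draw[very thick] (-.5,0)--(-.5,1.9);
\foreach \y in {.9,1.3,1.7}{
  \draw[gray!15,line width=5pt] (-.8,\y)--(-.2,\y);
  \draw[thick] (-1.6,\y)--(1.6,\y);}
\draw[gray!15,line width=6pt] (.5,.6)--(.5,1.85);
\draw[very thick] (-.5,1.9) arc(180:0:.5)--(.5,0);
\draw[dashed] (0,0)--(0,2.6) node[above]{$c$};
\fill (-.5,0) circle(2pt) node[below]{$p_-$};
\fill (.5,0) circle(2pt) node[below]{$p_+$};
\node at (.82,.45) {$e'$};
\end{scope}
\end{tikzpicture}
\caption{The arcs $e$ and $e'$, with a diagram meeting $c$ three times.}
\label{fig:arcs}
\end{figure}

{\em Claim 1.} $x\cup e'=\xi^{2mN}\,x\cup e$.

The arc $e'$ passes beneath $L_i$ once for each point of $L_i\cap c$. After these crossings are switched it lies above $L_i$, and can be pulled back to $e$. By Lemma \ref{lem.transparent}, each switch contributes the sign $\xi^{2N}$.

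{\em Claim 2.} $x\cup e'\equiv\xi^{2k}\,x\cup e\pmod{F_k(c)}$.

Take $D$ in the support of $x$, drawn so that it meets $c$ in $\deg_cD$ points. If $\deg_cD<k$, then $D\cup e$ and $D\cup e'$ both lie in $F_k(c)$. If $\deg_cD=k$, then near $c$ the diagram $D\cup e$ is the trivial braid on $k+1$ strands. The diagram $D\cup e'$ is the braid in which one strand goes once around the other $k$. Its $2k$ crossings all have the same sign, which is $+1$ if $p_\pm$ are labelled as in Figure \ref{fig:arcs}. The claim follows from Lemma \ref{lem.degree}(b).

{\em Claim 3.} $x\cup e\notin F_k(c)$.

The map $D\mapsto D\cup e$ takes distinct basis elements to distinct basis elements, since $D$ is recovered by erasing the arc ending at $p_\pm$. Every arc isotopic to $e$ meets $c$ an odd number of times, so $\deg_c(D\cup e)\ge\deg_cD+1$. Thus $\deg_c(x\cup e)>k$.

The three claims give \eqref{eq.goal}. \qed

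\section{Chebyshev-Frobenius homomorphism}

Let $\ve=\xi^{N^2}$. We check that $\hPhi$ respects the defining relations of $\Se\MN$.

\subsection{The skein relation}

\begin{proposition}\label{prop.skein}
If $L_+$ and $L_-$ are the positive and negative resolutions of a crossing of a tangle $L$, then
$$x:=\hPhi(L)-\ve\,\hPhi(L_+)-\ve^{-1}\hPhi(L_-)$$
is zero in $\Sx\MN$.
\end{proposition}

\begin{proof}
As in \cite{BW,LP}, we first pass to a surface. The components which avoid the crossing are common to all three tangles, and by functoriality we may omit them. View the ball containing the crossing as a thickened square $Q$, with one strand leaving through each side. Outside the ball, $L$ consists of arcs, each joining a side of $Q$ either to another side or to $\cN$. Widen these arcs to bands perpendicular to the framing, attached along the whole sides of $Q$. Mark the end of each arc that reaches $\cN$. We obtain a marked surface $\SM$ whose thickening embeds in $\MN$ and contains $L$, $L_+$ and $L_-$. It suffices to prove that $x=0$ in $\Sx\SM$.

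The corners of $Q$ lie on $\partial\Sigma$, so its sides and diagonals are properly embedded arcs. Name the diagonals $c_+$ and $c_-$ so that $L_\pm$ meets $c_\pm$ twice and misses $c_\mp$; see Figure \ref{fig:square}. With its crossing moved slightly off center, $L$ meets each diagonal twice. Suppose that $x\neq0$.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \s in {0,4.4,8.8}{
\begin{scope}[xshift=\s cm]
\fill[gray!15] (-1.6,-1) rectangle (1.6,1);
\fill[gray!15] (-1,-1.6) rectangle (1,1.6);
\draw (1.6,1)--(1,1)--(1,1.6) (-1.6,1)--(-1,1)--(-1,1.6)
      (1.6,-1)--(1,-1)--(1,-1.6) (-1.6,-1)--(-1,-1)--(-1,-1.6);
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[dashed] (-1,1)--(1,-1) (-1,-1)--(1,1);
\node at (-1.35,1.3) {$c_+$};
\node at (1.4,1.3) {$c_-$};
\draw[very thick] (-1.6,0)--(-1,0) (1,0)--(1.6,0) (0,-1.6)--(0,-1) (0,1)--(0,1.6);
\end{scope}}
\draw[very thick] (-1,0)--(1,0) (0,-1)--(0,-.17) (0,.17)--(0,1);
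\node at (0,-2) {$L$};
\begin{scope}[xshift=4.4cm]
\draw[very thick] (-1,0) arc(-90:0:1) (1,0) arc(90:180:1);
\node at (0,-2) {$L_+$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw[very thick] (0,-1) arc(0:90:1) (0,1) arc(180:270:1);
\node at (0,-2) {$L_-$};
\end{scope}
\end{tikzpicture}
\caption{A crossing and its resolutions, with the square $Q$ dotted and its diagonals dashed.}
\label{fig:square}
\end{figure}

{\em Step 1: $\deg_{c_+}x=\deg_{c_-}x=0$.}
Fix a sign and work modulo $F_{2N-2}(c_\pm)$. Every component of $L$ and of $L_\pm$ meets $c_\pm$, while $L_\mp$ misses it. Since $T_N$ is monic and its other terms have degree at most $N-2$, Lemma \ref{lem.degree}(a) gives
$$\hPhi(L)\equiv L^{(N)},\qquad \hPhi(L_\pm)\equiv L_\pm^{(N)},\qquad \hPhi(L_\mp)\equiv0.$$
Near $c_\pm$, the diagram $L_\pm$ is the trivial braid on two strands, and $L$ is the braid with one crossing of sign $\pm1$. Elsewhere they agree. Near $c_\pm$, push the parallel copies slightly to the left of the direction of the braid, in the same way for both tangles, so that they are drawn side by side. Then $L^{(N)}$ is obtained from $L_\pm^{(N)}$ by inserting a braid on $2N$ strands with $N^2$ crossings of sign $\pm1$. By Lemma \ref{lem.degree}(b),
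$$L^{(N)}\equiv\xi^{\pm N^2}L_\pm^{(N)}=\ve^{\pm1}L_\pm^{(N)}.$$
Hence $x\equiv0$, that is, $\deg_{c_\pm}x\le2N-2$. On the other hand, Theorem \ref{thm.degree} with $m=0$ shows that $2N$ divides $\deg_{c_\pm}x$. So this degree is $0$.

{\em Step 2: $x$ is a multiple of the empty diagram.}
Let $D$ be in the support of $x$. By Step 1, it can be isotoped off $c_-$. Cutting $\Sigma$ along $c_-$ leaves a ribbon neighborhood of $L_+$, made of annuli and of strips with a marked point at each end. As $D$ is simple, each of its components is therefore isotopic to a component of $L_+$. Using $c_+$ instead, we see that each is also isotopic to a component of $L_-$.

But no component of $L_+$ is homotopic to a component of $L_-$. Indeed, $\Sigma$ retracts onto the graph underlying the diagram $L$. The components of $L_\pm$ become edge paths without backtracking, each turning at least once at the 4-valent vertex. In a graph, such a path is determined by its homotopy class, up to reversal and, for a closed path, the choice of starting point. Since $L_+$ and $L_-$ have no turn in common, the assertion follows. Hence $D$ is empty.

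{\em Step 3: contradiction.}
Let $d$ be a side of $Q$. By Step 2 we have $\deg_dx=0$. Each of $L$, $L_+$ and $L_-$ meets $d$ once, so Theorem \ref{thm.degree} with $m=1$ gives $\deg_dx\equiv N\pmod{2N}$. This is impossible, and therefore $x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Tangles span $\Se\MN$, so $\Phi_\xi$ is unique if it exists. Proposition \ref{prop.skein} takes care of the skein relation, and two relations remain.

(i) Let $\gamma$ be a trivial knot. Its parallel copies are unlinked trivial knots, so by \eqref{eq.cheb} threading it produces the factor
$$T_N(-\xi^2-\xi^{-2})=2(-1)^N\xi^{2N}.$$
We must compare this with $-\ve^2-\ve^{-2}=-2(\xi^{2N})^N$. If $N$ is odd, both equal $-2\xi^{2N}$. If $N$ is even, then $\xi^{2N}=(\xi^4)^{N/2}=-1$, and both equal $-2$.

(ii) Let $a$ be a trivial arc of a tangle. A regular neighborhood of the disk it bounds misses the other components, and is the thickening of a disk with one marked point. Resolve all crossings of $a^{(N)}$ there. Each resulting diagram contains an arc, and every arc in this surface bounds a disk. Hence $a^{(N)}=0$.

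Thus $\hPhi$ respects all the defining relations of $\Se\MN$, and it descends to the required map $\Phi_\xi$. \qed

\end{document}
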